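\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Copt}{\mathcal C_{N,\lambda,q}}
\newcommand{\irN}[1]{\int_{\R^N}{#1}\,dx}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Reverse HLS inequalities by truncation]{Reverse Hardy--Littlewood--Sobolev inequalities by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dolbeault, Frank and Hoffmann on the validity of reverse Hardy--Littlewood--Sobolev inequalities and the existence of optimal functions. Concentration is avoided by cutting a density at a fixed height and placing the excess mass under a Barenblatt profile. The proof needs no relaxed problem, no measures and no Euler--Lagrange equation, and it includes the conformally invariant case.
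\end{abstract}

\keywords{Reverse Hardy--Littlewood--Sobolev inequalities; optimal functions; symmetrization; truncation; Barenblatt profile.}
\subjclass[2020]{Primary: 35A23; Secondary: 26D15, 49J40.}
\maketitle

Let $N\ge1$, $\lambda>0$ and $0<q<1$. The subject of this note is the infimum $\Copt$ of the quotient
$$
\Q[\rho]:=\frac{I_\lambda[\rho]}{\left(\irN\rho\right)^\alpha\left(\irN{\rho^q}\right)^\gamma}\,,\qquad
I_\lambda[\rho]:=\iint_{\R^N\times\R^N}|x-y|^\lambda\,\rho(x)\,\rho(y)\,dx\,dy\,,
$$
among nonnegative functions $\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)$ with $\rho\not\equiv0$. The exponents
$$
\alpha:=\frac{2N-q\,(2N+\lambda)}{N\,(1-q)}\quad\text{and}\quad\gamma:=\frac{2-\alpha}q=\frac\lambda{N\,(1-q)}
$$
make $\Q$ invariant under dilations and under multiplication by positive constants. We give a new proof of the following result of J.~Dolbeault, R.L.~Frank and F.~Hoffmann~\cite[Theorem~1]{DFH}.

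\begin{theorem}\label{main}
Let $N\ge1$, $\lambda>0$ and $0<q<1$. The best constant in
\begin{equation}\label{rHLS}
I_\lambda[\rho]\ge\Copt\left(\irN\rho\right)^\alpha\left(\irN{\rho^q}\right)^{(2-\alpha)/q},\quad0\le\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)\,,
\end{equation}
is positive if and only if $q>N/(N+\lambda)$. If, in addition to this condition,
\begin{equation}\label{range}
q\ge\min\big\{1-2/N\,,\,2N/(2N+\lambda)\big\}\,,
\end{equation}
then equality holds for some radial nonnegative $\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)$ with $\rho\not\equiv0$.
\end{theorem}

Condition~\eqref{range} is always satisfied if $N=1$ or $N=2$. For later use we record that $q>N/(N+\lambda)$ means $\gamma\,q>1$, and that $q\ge2N/(2N+\lambda)$ means $\alpha\le0$.

\medskip The conformally invariant case $\alpha=0$ is due to J.~Dou and M.~Zhu~\cite{DZ} and to W.~Beckner~\cite{B}; see also Q.A.~Ng\^o and V.H.~Nguyen~\cite{NN}. In~\cite{DFH}, existence for $\alpha=0$ is quoted from the literature, and most of the work concerns $0<\alpha<1$, where a minimizing sequence might concentrate part of its mass at a point. A relaxed problem allowing for a Dirac mass is solved first. The Dirac mass is then excluded by an asymptotic expansion based on the Br\'ezis--Lieb lemma, with an extra step at $q=1-2/N$.

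A second approach was found independently by J.A.~Carrillo and M.G.~Delgadino~\cite{CD}. They extend an associated free energy to probability measures, find a minimizer in this class and derive its Euler--Lagrange equation. This equation shows that a Dirac mass would force the regular part to be at least as singular as $|x|^{-\min\{2,\lambda\}/(1-q)}$, which is not integrable. The two preprints were merged in~\cite{CDDFH}. Concentration does occur for some parameters outside~\eqref{range}, by~\cite{CDFL}. Operator versions of~\eqref{rHLS} have recently been studied in~\cite{GPX}, where optimal functions are obtained in the analogue of the range $\alpha\le0$.

\medskip Our proof deals with functions only and rests on two lemmas. Lemma~\ref{majorant} provides one pointwise bound for all normalized symmetric non-increasing functions. It yields both the inequality and, for all $\alpha\le0$, an optimal function. Lemma~\ref{truncation} states that, if $q\ge1-2/N$, every such function can be replaced by one which lies below a fixed height, has the same mass, and is at least as good. There is thus no concentration to analyze, and dominated convergence finishes the proof. Besides elementary integration theory, we use Riesz's rearrangement inequality and Helly's selection theorem.

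Several ingredients are borrowed. The combination of rearrangement and Helly's theorem is that of~\cite{DFH} and goes back to E.H.~Lieb~\cite{L}. Bounds like~\eqref{rearr} and~\eqref{upper} below appear in both~\cite{DFH} and~\cite{CD}. The divergent integral behind Lemma~\ref{truncation} is the one found in~\cite{CD}, and it also governs the model with an external potential in the introduction of~\cite{DFH}. What is new, to our knowledge, is its use to build a bounded competitor for an arbitrary trial function, before any limit is taken.

Theorem~\ref{main} is the union of Propositions~\ref{validity} and~\ref{existence}. Section~\ref{Sec:Further} contains complements which are not needed for its proof.

\section{Range of validity}\label{Sec:Validity}

\begin{proposition}\label{validity}
Let $\lambda>0$ and $0<q<1$. Then
\begin{enumerate}
\item $\Copt=0$ for $q\le N/(N+\lambda)$,
\item $\Copt>0$ for $q>N/(N+\lambda)$.
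\end{enumerate}
\end{proposition}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and $B_r:=B_r(0)$. Since $|x-y|^\lambda\le2^\lambda\,(|x|^\lambda+|y|^\lambda)$, the energy $I_\lambda[f]$ is finite whenever $(1+|x|^\lambda)\,f$ is integrable. For~(1) we exhibit, as in~\cite{CD}, a function of finite energy which is not in $\mathrm L^q(\R^N)$. A logarithmic factor, similar to the one in~\cite{GPX}, covers the endpoint.

\begin{proof}[Proof of Proposition~\ref{validity}, Part~(1)]
Let $f(x):=|x|^{-N-\lambda}\,(\log|x|)^{-1/q}$ for $|x|>2$ and $f(x):=0$ otherwise. As $1/q>1$, the function $(1+|x|^\lambda)\,f$ is integrable. As $(N+\lambda)\,q\le N$, we have $f^q\ge|x|^{-N}/\log|x|$ for $|x|>2$, so $\irN{f^q}=\infty$. Since $\gamma>0$, monotone convergence gives $\Q[f\,\1_{B_R}]\to0$ as $R\to\infty$.
\end{proof}

For~(2), we associate with $0\le f\in\mathrm L^1(\R^N)$ the potential
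$$
V_f(x):=\int_{\R^N}|x-y|^\lambda f(y)\,dy=\int_0^\infty\left(\int_{\R^N}f\,dy-\int_{B_r(x)}f\,dy\right)\lambda\,r^{\lambda-1}\,dr\,,
$$
so that $I_\lambda[f]=\irN{f\,V_f}$. Let $f^*$ be the symmetric non-increasing rearrangement of $f$. Riesz's inequality~\cite[Theorem~3.7]{LL} states that $\iint_{|x-y|<r}f(x)\,f(y)\,dx\,dy$ does not decrease when $f$ is replaced by $f^*$. Moreover, $\int_{B_r(x)}f^*\,dy\le\int_{B_r}f^*\,dy$. By the formula for the potential,
\begin{equation}\label{rearr}
I_\lambda[f^*]\le I_\lambda[f]\quad\text{and}\quad V_{f^*}(x)\ge V_{f^*}(0)\quad\text{for all }x\in\R^N\,.
\end{equation}
Let $\A$ be the set of symmetric non-increasing functions $0\le\rho\in\mathrm L^1\cap\mathrm L^q(\R^N)$ such that
$$
\irN\rho=I_\lambda[\rho]=1\,.
$$
Rearrangement preserves the denominator of $\Q$. Therefore~\eqref{rearr} and the two invariances of $\Q$ give
\begin{equation}\label{reduction}
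\Copt=\inf_{\rho\in\A}\Q[\rho]=\inf_{\rho\in\A}\left(\irN{\rho^q}\right)^{-\gamma}.
\end{equation}

\begin{lemma}\label{majorant}
Every $\rho\in\A$ satisfies $\irN{|x|^\lambda\rho}\le1$ and
$$
\rho(x)\le g(x):=\frac{2\,(N+\lambda)}{|\Sph^{N-1}|}\,\frac1{|x|^N\,(1+|x|^\lambda)}\quad\text{for all }x\neq0\,.
$$
\end{lemma}

\begin{proof}
By~\eqref{rearr}, $\irN{|x|^\lambda\rho}=V_\rho(0)\le\irN{\rho\,V_\rho}=1$. As $\rho$ is non-increasing,
\[
2\ge\int_{|y|<|x|}(1+|y|^\lambda)\,\rho(y)\,dy\ge\rho(x)\,\frac{|\Sph^{N-1}|}{N+\lambda}\,|x|^N\,(1+|x|^\lambda)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{validity}, Part~(2)]
Since $N\,q<N<(N+\lambda)\,q$, we have
\begin{equation}\label{G}
G:=\irN{g^q}<\infty\,.
\end{equation}
By~\eqref{reduction} and Lemma~\ref{majorant}, $\Copt\ge G^{-\gamma}>0$.
\end{proof}

\section{Existence of optimal functions}\label{Sec:Existence}

\begin{proposition}\label{existence}
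Let $\lambda>0$ and $N/(N+\lambda)<q<1$. If $\alpha\le0$ or $q\ge1-2/N$, then $\Q$ has a symmetric non-increasing minimizer.
\end{proposition}

The bound $g$ is integrable at infinity but not at the origin. This is harmless if $\alpha\le0$. In the other case we use the following lemma.

\begin{lemma}\label{truncation}
Let $\lambda>0$, $N/(N+\lambda)<q<1$ and $q\ge1-2/N$. There is a constant $K=K(N,\lambda,q)$ such that for every $\rho\in\A$ one can find a symmetric non-increasing function $\sigma\ge0$ with
$$
\sigma\le K\,,\qquad\sigma\le\rho\ \text{ outside }B_1\,,\qquad\irN\sigma=1\qquad\text{and}\qquad\Q[\sigma]\le\Q[\rho]\,.
$$
\end{lemma}

Its proof uses an upper bound on potentials near the origin. With $\beta:=\min\{2,\lambda\}$, there is a constant $c_\lambda>0$ such that, for $x\in B_1$ and $y\in\R^N$,
$$
\tfrac12\left(|y+x|^\lambda+|y-x|^\lambda\right)-|y|^\lambda\le c_\lambda\,(1+|y|^\lambda)\,|x|^\beta\,.
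$$
Indeed, if $\lambda\le2$, then $t\mapsto t^{\lambda/2}$ is concave and subadditive, so the left side is at most $(|x|^2+|y|^2)^{\lambda/2}-|y|^\lambda\le|x|^\lambda$. If $\lambda>2$, Taylor's formula bounds it by $\frac12\,\lambda\,(\lambda-1)\,(1+|y|)^{\lambda-2}\,|x|^2$. Integrating against an even function $f\ge0$, we get
\begin{equation}\label{upper}
V_f(x)\le V_f(0)+c_\lambda\,|x|^\beta\int_{\R^N}(1+|y|^\lambda)\,f(y)\,dy\quad\text{for all }x\in B_1\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{truncation}]
\emph{Step 1. Construction.} With $G$ from~\eqref{G}, consider the Barenblatt-type profile of height $K$,
$$
\phi(x):=\left(K^{q-1}+5\,c_\lambda\,G\,|x|^\beta\right)^{-\frac1{1-q}}\,\1_{B_1}(x)\,.
$$
The assumptions on $q$ give $\lambda>N\,(1-q)$ and $2\ge N\,(1-q)$, so $|x|^{-\beta/(1-q)}$ is not integrable on $B_1$. By monotone convergence we can fix $K$, independently of $\rho$, so large that
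\begin{equation}\label{room}
\irN\phi\ge1\,.
\end{equation}
Given $\rho\in\A$, let
$$
\sigma:=\max\big\{\min\{\rho,K\}\,,\,t\,\phi\big\}\,.
$$
The integral of $\sigma$ is continuous in $t$, at most $1$ for $t=0$ and at least $1$ for $t=1$. We choose $t\in[0,1]$ so that it equals $1$. Clearly $\sigma$ is symmetric non-increasing, $\sigma\le K$, and $\sigma\le\rho$ outside $B_1$.

\smallskip\noindent\emph{Step 2. Comparison.} By Lemma~\ref{majorant}, $\irN{|x|^\lambda\sigma}\le1+\irN{|x|^\lambda\rho}\le2$, and so $\irN{(1+|x|^\lambda)\,(\rho+\sigma)}\le5$. In particular, all integrals below converge absolutely. Let
$$
s:=\irN{\rho^q}\quad\text{and}\quad U:=K^{q-1}+\frac s{\gamma\,q}\,\big(V_{\rho+\sigma}-V_{\rho+\sigma}(0)\big)\,.
$$
Since $s\le G$ and $\gamma\,q>1$, the bounds~\eqref{rearr} and~\eqref{upper} for $f=\rho+\sigma$ show that
$$
U\ge K^{q-1}\ \text{ on }\R^N\quad\text{and}\quad U\le\phi^{q-1}\ \text{ on }B_1\,.
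$$
At a point where $\sigma<\rho$, we have $\sigma=K$ and hence $\sigma^{q-1}\le U$. At a point where $\sigma>\rho$, we have $0<\sigma=t\,\phi\le\phi$, so the point lies in $B_1$ and $\sigma^{q-1}\ge\phi^{q-1}\ge U$. In both cases the concavity of the $q$-th power gives
$$
\sigma^q-\rho^q\ge q\,\sigma^{q-1}\,(\sigma-\rho)\ge q\,U\,(\sigma-\rho)\,.
$$
We integrate over $\{\sigma\neq\rho\}$. The constant terms in $U$ drop out because $\sigma$ and $\rho$ have the same mass. By the symmetry of the kernel,
$$
\irN{\sigma^q}-s\ge\frac s\gamma\irN{V_{\rho+\sigma}\,(\sigma-\rho)}=\frac s\gamma\,\big(I_\lambda[\sigma]-I_\lambda[\rho]\big)\,.
$$
As $I_\lambda[\rho]=1$ and $\gamma>1$, Bernoulli's inequality yields
$$
I_\lambda[\sigma]\le1+\gamma\left(\frac1s\irN{\sigma^q}-1\right)\le\left(\frac1s\irN{\sigma^q}\right)^\gamma,
$$
that is, $\Q[\sigma]\le s^{-\gamma}=\Q[\rho]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
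By~\eqref{reduction} there is a minimizing sequence $(\rho_j)$ in $\A$. We apply to radial profiles Helly's theorem: a pointwise bounded sequence of non-increasing functions on $(0,\infty)$ has a pointwise convergent subsequence.

Suppose that $\alpha\le0$. Since $\rho_j\le g$, a subsequence converges on $\R^N\setminus\{0\}$ to a symmetric non-increasing function $\rho_*$. By~\eqref{G} and dominated convergence, $\irN{\rho_*^q}=\Copt^{-1/\gamma}>0$. Fatou's lemma gives $I_\lambda[\rho_*]\le1$ and $\irN{\rho_*}\le1$. As $\alpha\le0$, it follows that $\Q[\rho_*]\le\Copt$.

Suppose that $q\ge1-2/N$. Lemma~\ref{truncation} turns $(\rho_j)$ into a minimizing sequence $(\sigma_j)$ of unit mass with
$$
\sigma_j\le K\,\1_{B_1}+g\,\1_{\R^N\setminus B_1}\in\mathrm L^1\cap\mathrm L^q(\R^N)\,.
$$
Again a subsequence converges on $\R^N\setminus\{0\}$ to a symmetric non-increasing function $\rho_*$. By dominated convergence, $\irN{\rho_*}=1$ and $\irN{\sigma_j^q}\to\irN{\rho_*^q}>0$. Fatou's lemma gives $I_\lambda[\rho_*]\le\liminf_{j\to\infty}I_\lambda[\sigma_j]$, and so $\Q[\rho_*]\le\Copt$.
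\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Further results}\label{Sec:Further}

The version of Theorem~\ref{main} published in~\cite{CDDFH} also asserts that the optimal function is bounded and positive. Both properties take only a few more lines. The argument for positivity is the one of~\cite{DFH}.

\begin{proposition}\label{bounded}
The minimizers constructed in the proof of Proposition~\ref{existence} are bounded and positive.
\end{proposition}

\begin{proof}
In the second case of that proof, $\rho_*\le K$. In the first case, $\alpha\le0$ and we may rescale so that $\rho_*\in\A$. For an arbitrary $K>0$, let $\sigma:=\min\{\rho_*,K\}$, $m:=\irN{(\rho_*-\sigma)}$ and $s:=\irN{\rho_*^q}$. Then
$$
1-m\,V_{\rho_*}(0)\ge\irN{\sigma\,V_{\rho_*}}\ge I_\lambda[\sigma]\ge\left(\frac1s\irN{\sigma^q}\right)^\gamma\ge1-\frac{\gamma\,q}s\,K^{q-1}\,m\,.
$$
The first two inequalities come from~\eqref{rearr} and $\sigma\le\rho_*$. The third follows from $\Q[\sigma]\ge s^{-\gamma}$ and $(1-m)^\alpha\ge1$, and the last from Bernoulli's inequality and concavity, as before. Since $V_{\rho_*}(0)>0$, we must have $m=0$ for large $K$. Thus $\rho_*$ is bounded.

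If $\rho_*$ vanished at a point, then by monotonicity it would vanish on some ball $E$. Adding $\epsilon\,\1_E$ would increase $\irN{\rho_*^q}$ by $\epsilon^q\,|E|$, while changing the mass and $I_\lambda$ by $O(\epsilon)$. This would lower $\Q$ for small $\epsilon>0$.
\end{proof}

The truncation also works a little below $q=1-2/N$.

\begin{proposition}\label{below}
Let $N\ge3$ and $\lambda>2N/(N-2)$, so that $N/(N+\lambda)<1-2/N$. There is a $\delta=\delta(N,\lambda)>0$ such that $\Q$ has a bounded symmetric non-increasing minimizer for $1-2/N-\delta<q<1-2/N$.
\end{proposition}

\begin{proof}
In Section~\ref{Sec:Existence}, the assumption $q\ge1-2/N$ served only to obtain~\eqref{room}. Here $\beta=2$, and for $N/(N+\lambda)<q<1-2/N$,
$$
\lim_{K\to\infty}\irN\phi=\frac{|\Sph^{N-1}|}{N-\frac2{1-q}}\,\big(5\,c_\lambda\,G\big)^{-\frac1{1-q}}\,.
$$
The function $g$ does not depend on $q$, and $G=\irN{g^q}$ remains bounded as $q$ increases to $1-2/N$. Hence the right side tends to infinity, and~\eqref{room} can be achieved for all $q$ close enough to $1-2/N$.
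\end{proof}

For $\lambda\le4N/(N-2)$ these exponents lie outside the range~\eqref{range}. Other sufficient conditions for existence beyond~\eqref{range} are given in~\cite{DFH,CD,CDDFH}, and the exact threshold for $\lambda=4$ is determined in~\cite{CDFL}.

\end{document}
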